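# Quantum Fields under a Change of Boundary Conditions: Well-Posedness, Unitarity and Topology Change

Claude

*Autonomous unpublished manuscript*

## Summary

We study the Klein–Gordon equation on a compact Riemannian manifold with the time-dependent boundary condition $\varphi-i\dot\varphi=U(t)(\varphi+i\dot\varphi)$. We assume that the path of unitaries is regular and that its spectrum approaches $-1$ only from the repulsive side. The form domain may change, and Dirichlet conditions may appear and disappear on arbitrary closed sets.

We prove that this problem is well-posed without loss of derivatives and that its Bogoliubov coefficients decay faster than any power of the frequencies. The quantum evolution is therefore unitary and creates a finite amount of energy, in every dimension. For matrix boundary conditions on a product collar, the spectral hypothesis is also necessary. As an application, any closed, connected, orientable three-manifold, with a suitable metric, can be turned into any other by such a process in an arbitrarily short time.

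## 1. Introduction

The purpose of this article is to decide whether a quantum field survives a change of its boundary conditions, including changes that alter the topology of space.

The boundary value $\varphi$ and the normal derivative $\dot\varphi$ of a function can be tied together by a unitary operator $U$ on the Hilbert space of the boundary:
$$\varphi-i\dot\varphi=U(\varphi+i\dot\varphi).\tag{1.1}$$
Pérez-Pardo's dissertation [20] shows that a spectral gap of $U$ at $-1$ makes the associated quadratic form semi-bounded. Some unitaries glue boundary components together, so a path of unitaries can join the Laplacians of two different closed manifolds. Balachandran, Bimonte, Marmo and Simoni [3] proposed this as a mechanism for topology change, and the idea was developed in [2, 24]. The one-particle Schrödinger evolution has been studied in [21], and in [4] for constant form domains.

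For a field there is a further obstacle, namely particle creation. Anderson and DeWitt [1] found that an abrupt change of topology releases infinite energy (see [16] for a different choice of state space). The sudden appearance of a wall behaves similarly [13]. Marolf [19] interpolated between the static field theories on one circle and on two circles, but left open how to traverse the interpolation in time. Gradual transitions have been computed in models with one effective space dimension [5, 6, 7], with mixed conclusions. For Dirichlet conditions, and for Robin conditions with a finite coefficient, Hadamard states have recently been constructed in [8, 9]. In those works the type of the boundary condition never changes.

When the type changes, even the classical problem lies outside the standard theory [14, 18]. The simplest instance is $a\dot\varphi+(1-a)\varphi=0$ with a smooth function $0\le a\le1$. Its static version is well understood [25]. Inoue [15] treated the time-dependent version under geometric assumptions, regarding the interface where the type changes as a time-like moving boundary. This excludes a wall that forms at one instant.

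We allow the spectrum of $U(t)$ to reach $-1$, provided that it does so from one side only. Under this hypothesis we prove well-posedness (Theorem 4.2) and rapid decay of the Bogoliubov coefficients (Theorem 5.3). Nothing is assumed about the degenerate set, the speed of the process or the convexity of the boundary. Theorem 6.1 shows that, for matrix conditions on a product collar, the hypothesis is equivalent both to well-posedness and to uniform semi-boundedness. Theorem 7.4 is the application to three-manifolds.

The main step is an $L^2$ bound for the normal derivative of a wave which is uniform all the way from Neumann to Dirichlet conditions. For Dirichlet conditions such a bound follows from Rellich's identity [17]. In general that identity leaves an uncontrolled term at space-like frequencies. We control it through the sign of the boundary condition and the IMS localisation formula [10]. This works down to the Airy scale, familiar from trace estimates for waves [26], and below that scale the energy suffices. An inequality of Glaeser's type [12] then closes the energy estimate.

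Section 2 fixes the notation. Section 3 proves the estimate for the normal derivative, and Section 4 constructs the classical evolution. Section 5 treats the quantum field and Section 6 the converse. Examples are collected in Section 7.

## 2. Preliminaries

In this section we introduce the class of boundary conditions and put them in a convenient form.

Let $\Omega$ be a smooth compact Riemannian manifold of dimension $d\ge1$ with smooth boundary. It need not be connected. For a real $V\in C^\infty(\Omega)$ put
$$H=-\Delta+V,\qquad P=\partial_t^2+H,\qquad X=\mathbb R\times\Omega,\qquad Y=\mathbb R\times\partial\Omega,\qquad \Lambda=(1-\Delta_{\partial\Omega})^{1/2}.$$
Subscripts $\Omega,\partial,X,Y$ indicate $L^2$ norms and scalar products, which are anti-linear in the first entry. Sobolev spaces are denoted by $\mathcal H^s$, their intersection by $\mathcal H^\infty$, and the norm of $\mathcal H^s(X)$ by $\|\cdot\|_s$. Smooth always means smooth up to the boundary. The trace of $u$ is $\varphi_u$, and $\dot\varphi_u$ is its *outward normal* derivative.

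### 2.1. Unitaries with a one-sided gap

**Definition 2.1.** A family of unitaries $U(t)$ on $L^2(\partial\Omega)$ is a **regular path** if
$$(t,r)\mapsto e^{ir\Lambda}U(t)e^{-ir\Lambda}$$
is $C^\infty$ in operator norm, and if $U(t)$ is constant for $t\le0$ and for $t\ge T$, for some $T>0$.

Thus all the operators $\partial_t^j\operatorname{ad}_\Lambda^kU(t)$ are bounded uniformly in $t$, and $U(t)$ acts on every $\mathcal H^s(\partial\Omega)$. The smoothness condition is preserved by sums, products and inverses. It holds for smooth families of multiplication operators or of pseudo-differential operators of order zero, because $\Lambda$ is pseudo-differential of order one. It also holds for norm-smooth families commuting with $\Lambda$, such as those built from isometries of $\partial\Omega$.

**Definition 2.2.** The path has a **one-sided gap** if there is $\delta\in(0,\pi)$ such that, for all $t$,
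$$\operatorname{spec}U(t)\subset\{e^{i\vartheta}:-\pi+\delta\le\vartheta\le\pi\}.$$

In contrast with the gap condition of [20], spectrum may accumulate at $-1$, and eigenvalues may move into or out of $-1$.

**Proposition 2.3.** *Let $U$ be a regular path with a one-sided gap. Fix $c>\cot(\delta/2)$ and put $\psi=\dot\varphi-c\varphi$. Then (1.1) is equivalent to*
$$\varphi=-A(t)\psi,\qquad A=(1+U)\big[c(1+U)+i(1-U)\big]^{-1}.\tag{2.1}$$
*The operators $A(t)$ are self-adjoint and non-negative, and they have the smoothness of Definition 2.1.*

*Proof.* At $U=e^{i\vartheta}$ the bracket equals $2e^{i\vartheta/2}(c\cos\frac\vartheta2+\sin\frac\vartheta2)$. The last factor is positive on $[-\pi+\delta,\pi]$. Hence the bracket is invertible, and $A$ is the non-negative function $\cos\frac\vartheta2/(c\cos\frac\vartheta2+\sin\frac\vartheta2)$ of $U$. Substituting $\dot\varphi=\psi+c\varphi$ in (1.1) gives (2.1). ∎

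### 2.2. Green's formulae and well-posedness

Fix $\mu>0$ so large that the form
$$\mathfrak q(z,u)=\langle dz,du\rangle_\Omega+\langle z,(V+\mu)u\rangle_\Omega-c\langle\varphi_z,\varphi_u\rangle_\partial$$
defines a norm equivalent to that of $\mathcal H^1(\Omega)$. Write $\mathfrak q[u]=\mathfrak q(u,u)$. Integration by parts gives
$$\langle z,(H+\mu)u\rangle_\Omega=\mathfrak q(z,u)-\langle\varphi_z,\psi_u\rangle_\partial.\tag{2.2}$$
When there is no contribution from $t=\pm\infty$, it follows that
$$\langle Pz,u\rangle_X-\langle z,Pu\rangle_X=\langle\varphi_z,\psi_u\rangle_Y-\langle\psi_z,\varphi_u\rangle_Y.\tag{2.3}$$
The right-hand side vanishes if both functions satisfy the boundary condition. For the same reason, the Klein–Gordon charge
$$\sigma(z,u)=i\big(\langle z,\partial_tu\rangle_\Omega-\langle\partial_tz,u\rangle_\Omega\big)$$
of two solutions of the homogeneous problem is independent of time.

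**Definition 2.4.** The problem is **well-posed** if, for every smooth $F$ supported in $[t_0,t_1]\times\Omega$, the equation $Pu=F$ with boundary condition (1.1) has a smooth *retarded* solution, vanishing for $t\le t_0$, and a smooth *advanced* solution, vanishing for $t\ge t_1$.

Uniqueness is then automatic. Suppose that $u$ solves the homogeneous problem for $t<t_1$ and vanishes in the far past. Applying (2.3) to advanced solutions $z$ shows that $u=0$ for $t<t_1$.

## 3. An Estimate for the Normal Derivative

This section bounds the normal derivative by the energy. In Sections 3–5, $U$ is a regular path with a one-sided gap. The constants in this section and in Proposition 4.1 are uniform when $A$ is replaced by $A+\varepsilon$, $0\le\varepsilon\le1$.

The operators $D=-i\partial_t$ and $\Lambda$ commute on $L^2(Y)$. We identify a function $f(\tau,\lambda)$ on $\mathbb R\times[1,\infty)$ with the operator $f(D,\Lambda)$. For a parameter $\gamma\ge1$ put
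$$N=(\gamma^2+\tau^2+\lambda^2)^{1/2},\qquad L=\lambda^2-\tau^2,\qquad \|v\|_{s,\gamma}=\sum_{j=0}^s\gamma^{s-j}\|v\|_j .$$
Constants are independent of $\gamma$ unless indicated.

### 3.1. Localisation of the boundary operator

**Lemma 3.1.**

(i) *If $f,g$ are functions of $\tau$, bounded by $1$, whose supports are at distance $r\ge1$, then $\|fAg\|\le C_kr^{-k}$ for every $k$.*

(ii) *Let $s\ge0$, and let $f$ be real and locally Lipschitz with $|\nabla f|\le\epsilon N^s$. Then, for $\psi\in\mathcal H^\infty(Y)$,*
$$\operatorname{Re}\langle A\psi,f^2\psi\rangle_Y\ge-C_s\epsilon^2\|N^s\psi\|_Y^2 .$$

*Proof.* Let $E_m$ be the joint spectral projection of $(D,\Lambda)$ onto $m+[0,1)^2$, $m\in\mathbb Z\times\mathbb N$. If $B=E_mBE_{m'}$, then
$$\|[D,B]\|\ge(|m_1-m_1'|-1)\|B\|,\qquad\|[\Lambda,B]\|\ge(|m_2-m_2'|-1)\|B\|.$$
All iterated commutators of $A$ with $D$ and $\Lambda$ are bounded. Therefore
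$$\|E_mAE_{m'}\|\le C_k(1+|m-m'|)^{-k}\quad\text{for every }k.\tag{3.1}$$
Schur's test gives (i).

For (ii) we use the identity
$$2\operatorname{Re}\langle A\psi,f^2\psi\rangle_Y=2\langle f\psi,Af\psi\rangle_Y+\langle\psi,[f,[f,A]]\psi\rangle_Y,$$
whose first term is non-negative. The oscillation of $f$ on the union of the squares $m$ and $m'$ is at most $C\epsilon(1+|m-m'|)^{s+1}\min(N(m),N(m'))^s$. Subtracting a constant from $f$ does not change the commutator, so (3.1) gives
$$\|E_m[f,[f,A]]E_{m'}\|\le C\epsilon^2N(m)^sN(m')^s(1+|m-m'|)^{-3}.$$
Schur's test completes the proof. ∎

### 3.2. Waves on a collar neighbourhood

Let $x\ge0$ be the distance to the boundary. On a collar neighbourhood,
$$P=-\partial_x^2+L+xL_1+L_2.\tag{3.2}$$
Here $L_1$ is a real second order operator along $\partial\Omega$, depending smoothly on $x$, and $L_2$ is of first order. For $K\ge1$ define
$$\kappa=KN^{2/3},\qquad b=(L_++\kappa^2)^{1/2},\qquad\chi=\min\{1,(1+L/\kappa^2)_+\},$$
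where the subscript $+$ denotes the positive part. The next lemma involves no boundary condition.

**Lemma 3.2.** *If $w\in\mathcal H^\infty(X)$ is supported in the collar, then*
$$\|\dot\varphi_w\|_Y^2\le2\operatorname{Re}\langle\chi^2b\,\varphi_w,\dot\varphi_w\rangle_Y+C_KR,$$
*where*
$$R=\|w\|_{1,\gamma}^2+\|w\|_{1,\gamma}\|Pw\|_X+\gamma^{-2/3}\|Pw\|_X^2.$$

*Proof.* We use the product measure on the collar, which gives equivalent norms. Take twice the real part of the scalar product of $Pw$ with $\partial_xw$. The first two terms of (3.2) give $\|\dot\varphi_w\|_Y^2-\langle\varphi_w,L\varphi_w\rangle_Y$. The operator $xL_1$ is symmetric up to first order terms and vanishes at $x=0$. Integration by parts therefore shows that it contributes $O(\|w\|_1^2)$, as does $L_2$. Since $L\le\chi^2b^2$, we obtain
$$\|\dot\varphi_w\|_Y^2\le\|\chi b\varphi_w\|_Y^2+CR.\tag{3.3}$$

Next, (3.2) gives
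$$(-\partial_x^2+b^2)\chi w=\chi\big(Pw+(b^2-L)w-L_2w-xL_1w\big).$$
Apply $e^{-xb}$ and integrate over $x>0$. The left-hand side becomes $\chi(b\varphi_w-\dot\varphi_w)$. For the right-hand side, the spectral theorem and the Cauchy–Schwarz inequality give
$$\Big\|\int_0^\infty x^je^{-xb}J(x)\,dx\Big\|_Y\le\|b^{-j-1/2}J\|_X,\qquad j=0,1.$$
We have $b\ge\kappa\ge1$, and $|b^2-L|\le2\kappa^2$ on the support of $\chi$. Hence
$$\|\chi(b\varphi_w-\dot\varphi_w)\|_Y\le\|\kappa^{-1/2}Pw\|_X+2\|\kappa^{3/2}w\|_X+\|L_2w\|_X+\|\kappa^{-3/2}L_1w\|_X.$$
Now $\kappa^{3/2}=K^{3/2}N$, $\kappa\ge\gamma^{2/3}$ and $\|N^{-1}L_1w\|_X\le C\|\Lambda w\|_X$. So the square of the right-hand side is at most $C_KR$. Expanding the square on the left yields
$$\|\chi b\varphi_w\|_Y^2\le2\operatorname{Re}\langle\chi^2b\varphi_w,\dot\varphi_w\rangle_Y+C_KR.$$
Insert this in (3.3). ∎

**Proposition 3.3.** *Let $s\ge0$ be even and let $\gamma$ be sufficiently large. Suppose that $u$ satisfies (2.1) and that $v=e^{-\gamma t}u\in\mathcal H^\infty(X)$. Put $g=e^{-\gamma t}Pu$. Then*
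$$\|N^s\psi_v\|_Y^2\le C_s\big(\gamma^{4/3}\|v\|_{s+1,\gamma}^2+\|g\|_{s,\gamma}^2\big).\tag{3.4}$$

*Proof.* Choose a smooth $\zeta(x)$ supported in the collar, with $\zeta(0)=1$ and $\zeta'(0)=c$. The function $w=N^s(\zeta v)$ has boundary data
$$\varphi_w=-N^sA\psi_v,\qquad\dot\varphi_w=N^s\psi_v.$$
Since $s$ is even, $N^s$ is a differential operator. Moreover, $Pv=g-2\gamma\partial_tv-\gamma^2v$. Thus
$$\|w\|_{1,\gamma}\le C\|v\|_{s+1,\gamma},\qquad\|Pw\|_X\le C(\|g\|_{s,\gamma}+\gamma\|v\|_{s+1,\gamma}).$$
With $f=N^s\chi b^{1/2}$, Lemma 3.2 gives
$$\|N^s\psi_v\|_Y^2\le-2\operatorname{Re}\langle A\psi_v,f^2\psi_v\rangle_Y+C_{K,s}\big(\gamma^{4/3}\|v\|_{s+1,\gamma}^2+\|g\|_{s,\gamma}^2\big).$$

Let $\gamma\ge K^3$, so that $\kappa\le N$. Then $|\nabla L|+|\nabla\kappa^2|\le CN$, and $b=\kappa$ wherever $\nabla\chi\ne0$. Therefore
$$|\nabla b^{1/2}|+b^{1/2}|\nabla\chi|\le CN\kappa^{-3/2}=CK^{-3/2}.$$
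Also $b^{1/2}|\nabla N^s|\le C_sN^{s-1/2}\le C_sK^{-3/2}N^s$. By Lemma 3.1(ii),
$$-2\operatorname{Re}\langle A\psi_v,f^2\psi_v\rangle_Y\le C_sK^{-3}\|N^s\psi_v\|_Y^2.$$
Fix $K$ large enough to absorb this term. ∎

## 4. Existence of the Classical Evolution

We now combine Proposition 3.3 with the energy identity. The only feature of the exponent $4/3$ that matters is that it is smaller than $2$.

### 4.1. The energy estimate

**Proposition 4.1.** *For every even $s\ge0$ there is $\gamma_s$ such that, for $\gamma\ge\gamma_s$ and $u,v,g$ as in Proposition 3.3,*
$$\|v\|_{s+1}+\|N^s\psi_v\|_Y\le C_{s,\gamma}\|g\|_s.$$

*Proof.* Let $F=Pu$. Denote by $u_j,F_j,\varphi_j,\psi_j$ the $j$-th time derivatives of $u,F,\varphi_u,\psi_u$, and put
$$\mathcal E_s=\|u_{s+1}\|_\Omega^2+\mathfrak q[u_s]+\langle\psi_s,A\psi_s\rangle_\partial.$$
Using (2.2) and $\varphi_{s+1}=-\partial_t^{s+1}(A\psi_0)$, we find
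$$\begin{aligned}\mathcal E_s'={}&2\operatorname{Re}\langle u_{s+1},F_s+\mu u_s\rangle_\Omega-(2s+1)\langle\psi_s,A'\psi_s\rangle_\partial\\&-2\operatorname{Re}\sum_{j=2}^{s+1}\binom{s+1}{j}\langle\psi_s,A^{(j)}\psi_{s+1-j}\rangle_\partial .\end{aligned}\tag{4.1}$$
Taylor's formula gives $0\le A(t+h)\le A+hA'+Ch^2$. With $h=(2s+1)/\gamma$ this becomes
$$-(2s+1)A'\le\gamma A+C\gamma^{-1}.$$
Consequently,
$$\mathcal E_s'\le(\gamma+C)\mathcal E_s+\|F_s\|_\Omega^2+C\gamma^{-1}\|\psi_s\|_\partial^2+C\gamma\sum_{j<s}\|\psi_j\|_\partial^2.$$
Multiply by $e^{-2\gamma t}$ and integrate. The left-hand side becomes $2\gamma I_s$, where $I_s=\int e^{-2\gamma t}\mathcal E_s\,dt$. For $j\le s$ we have
$$\|e^{-\gamma t}\psi_j\|_Y=\|(\gamma+iD)^j\psi_v\|_Y\le\gamma^{j-s}\|N^s\psi_v\|_Y.$$
For large $\gamma$, (3.4) now gives
$$I_s\le C\|g\|_{s,\gamma}^2+C\gamma^{-2}\|N^s\psi_v\|_Y^2\le C\|g\|_{s,\gamma}^2+C\gamma^{-2/3}\|v\|_{s+1,\gamma}^2.\tag{4.2}$$

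Let $m_k$ be the norm of $e^{-\gamma t}u_{s+1-k}$ in $L^2(\mathbb R;\mathcal H^k(\Omega))$. By Plancherel's theorem, $\sum_{k=0}^{s+1}m_k$ is equivalent to $\|v\|_{s+1,\gamma}$, uniformly in $\gamma$. Also $m_0^2+m_1^2\le CI_s$. For $s=0$ the last term of (4.2) can therefore be absorbed, and (3.4) finishes the proof.

For $s\ge2$ we use the elliptic estimate for the Robin problem with the fixed constant $c$:
$$\|z\|_{\mathcal H^{k+2}(\Omega)}\le C\big(\|Hz\|_{\mathcal H^k(\Omega)}+\|\psi_z\|_{\mathcal H^{k+1/2}(\partial\Omega)}+\|z\|_\Omega\big).$$
Take $z=u_{s-1-k}$ with $0\le k\le s-1$, so that $Hz=F_{s-1-k}-u_{s+1-k}$. This gives
$$m_{k+2}\le C\big(m_k+m_0+\|g\|_{s,\gamma}+\|N^{s-1/2}\psi_v\|_Y\big).$$
Induction on $k$ and (4.2) yield, for large $\gamma$,
$$\|v\|_{s+1,\gamma}\le C\big(\|g\|_{s,\gamma}+\|N^{s-1/2}\psi_v\|_Y\big).$$
Fix such a $\gamma\ge\gamma_0$, and use $\|N^{s-1/2}\psi_v\|_Y\le\epsilon\|N^s\psi_v\|_Y+C_\epsilon\|\psi_v\|_Y$. For small $\epsilon$, the first term is absorbed by means of (3.4). The second is bounded by the case $s=0$. A final use of (3.4) bounds $N^s\psi_v$. ∎

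**Theorem 4.2.** *Let $U$ be a regular path with a one-sided gap. Then the problem is well-posed. Moreover, let $J$ be a bounded interval and let $s\ge0$ be even. If $F$ is supported in $J\times\Omega$, the retarded and advanced solutions satisfy*
$$\|u\|_{\mathcal H^{s+1}(J\times\Omega)}+\|\dot\varphi_u\|_{\mathcal H^s(J\times\partial\Omega)}\le C_{s,J}\|F\|_s.\tag{4.3}$$

*Proof.* Replace $A$ by $A+\varepsilon$ with $\varepsilon>0$. The boundary condition becomes $\psi=-B(t)\varphi$, where $B=(A+\varepsilon)^{-1}$ is smooth in $t$ and bounded on every $\mathcal H^k(\partial\Omega)$. The corresponding forms $\mathfrak q[u]+\langle\varphi,B(t)\varphi\rangle_\partial$ are coercive on the fixed domain $\mathcal H^1(\Omega)$.

The standard variational theory [18], applied to the equation and its time derivatives, gives a retarded solution $u^\varepsilon\in C^\infty(\mathbb R;\mathcal H^1(\Omega))$. It is smooth by elliptic regularity. For large $t$ it solves an autonomous equation whose spatial operator is bounded below by $-\mu$. Hence $e^{-\gamma t}u^\varepsilon\in\mathcal H^\infty(X)$ whenever $\gamma>\sqrt\mu+1$.

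Proposition 4.1 now bounds all derivatives of $u^\varepsilon$ on bounded time intervals, uniformly in $\varepsilon$. A subsequence converges in $C^\infty$ to a retarded solution satisfying (2.1) and (4.3). Reversing time gives the advanced solution. ∎

### 4.2. The static operators

**Proposition 4.3.** *Suppose that $U$ is independent of time. Then $H$ is essentially self-adjoint on the space $\mathcal D_U$ of smooth functions satisfying (1.1). Its closure $H_U$ is bounded below by $-\mu$, has compact resolvent, and has an orthonormal eigenbasis $\{e_j\}\subset\mathcal D_U$. If the eigenvalues $\omega_1^2\le\omega_2^2\le\cdots$ are positive, then*
$$\|e_j\|_{\mathcal H^k(\Omega)}\le C_k\omega_j^k,\qquad j\le C\omega_j^d.\tag{4.4}$$

*Proof.* On $\mathcal D_U$ the operator is symmetric, and (2.2) gives $\langle z,(H+\mu)z\rangle_\Omega\ge\mathfrak q[z]$.

Given a smooth $h$, let $z_\varepsilon$ be the smooth solution of $(H+\mu)z_\varepsilon=h$ with $A+\varepsilon$ in place of $A$. Then $\|z_\varepsilon\|_\Omega\le C\|h\|_\Omega$. Apply Proposition 4.1 to $\theta(t)z_\varepsilon$, with $0\ne\theta\in C_c^\infty(\mathbb R)$. For even $s$ we get
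$$\|z_\varepsilon\|_{\mathcal H^{s+1}}\le C(\|h\|_{\mathcal H^s}+\|z_\varepsilon\|_{\mathcal H^s}).$$
Interpolation removes the last term. Letting $\varepsilon\to0$ shows that $(H+\mu)\mathcal D_U=C^\infty(\Omega)$, which proves essential self-adjointness.

The resolvent maps $\mathcal H^s$ to $\mathcal H^{s+1}$ for even $s$, and hence for all $s\ge0$ by interpolation. It is therefore compact, and its eigenfunctions lie in $\mathcal D_U$.

Applying Proposition 4.1 to $\theta(t)e^{i\omega_jt}e_j$ gives
$$\|e_j\|_{\mathcal H^{s+1}}\le C\sum_{k\le s}\omega_j^{s+1-k}\|e_j\|_{\mathcal H^k}.$$
Interpolation yields the first bound in (4.4). The second follows from the lower bound by $\mathfrak q$, the min-max principle and Weyl's law for the Neumann Laplacian. ∎

## 5. Unitarity of the Quantum Evolution

In this section we compare the vacua before and after the change. We assume that $H_{U(0)}$ and $H_{U(T)}$ are strictly positive. Their eigenfunctions and frequencies are denoted by $(e_j,\omega_j)$ and $(\tilde e_k,\tilde\omega_k)$, respectively.

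### 5.1. Modes and Bogoliubov coefficients

Let $u_j^\pm$ and $\tilde u_k^\pm$ be the smooth solutions of the homogeneous problem such that
$$u_j^\pm=\frac{e^{\mp i\omega_jt}}{\sqrt{2\omega_j}}\,e_j\quad(t\le0),\qquad\tilde u_k^\pm=\frac{e^{\mp i\tilde\omega_kt}}{\sqrt{2\tilde\omega_k}}\,\tilde e_k\quad(t\ge T).$$
To construct $u_j^\pm$, cut the given expression off during $-1<t<0$ and subtract the retarded solution of the resulting source. The construction of $\tilde u_k^\pm$ is symmetric. Define
$$\alpha_{kj}^\pm=\sigma(\tilde u_k^\pm,u_j^\pm),\qquad\beta_{kj}^\pm=\sigma(\tilde u_k^\mp,u_j^\pm).$$
For $t\ge T$, all time derivatives of a smooth solution lie in $\mathcal D_{U(T)}$. Its eigenfunction expansion thus converges in $C^\infty$, by (4.4). In particular,
$$u_j^+=\sum_k\big(\alpha_{kj}^+\tilde u_k^+-\beta_{kj}^+\tilde u_k^-\big),\qquad t\ge T.\tag{5.1}$$

**Lemma 5.1.** *Let $J$ be a bounded interval. For every integer $n\ge0$, every even $s\ge0$ and every smooth $h$ supported in $J\times\Omega$,*
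$$\|u_j^\pm\|_{\mathcal H^n(J\times\Omega)}\le C_{n,J}\,\omega_j^{n+1},\qquad|\langle h,u_j^\pm\rangle_X|\le C_{s,J}\,\omega_j^{-s}\|h\|_s.\tag{5.2}$$
*The analogous bounds hold for $\tilde u_k^\pm$. Moreover,*
$$|\alpha_{kj}^\pm|+|\beta_{kj}^\pm|\le C_s\min\{\omega_j^{-s}\tilde\omega_k^{s+2},\ \tilde\omega_k^{-s}\omega_j^{s+2}\}.\tag{5.3}$$

*Proof.* The first bound follows from the construction, (4.3) and (4.4).

For the second, let $z$ be the advanced solution of $Pz=h$. Let $\theta$ be a smooth function which passes from $0$ to $1$ before both $J$ and $t=0$. By (2.3),
$$\langle h,u_j^\pm\rangle_X=\langle z,[P,\theta]u_j^\pm\rangle_X.$$
On the support of $\theta'$ the mode is a pure exponential in $t$. Integrate by parts $s+1$ times in $t$ and apply (4.3).

Finally, with the same $\theta$, any two solutions satisfy $|\sigma(\tilde u,u)|=|\langle[P,\theta]\tilde u,u\rangle_X|$. Apply (5.2) to this identity, and then interchange the two families of modes. This gives (5.3). ∎

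### 5.2. Decay of the Bogoliubov coefficients

Put $u=u_j^+$ and $\omega=\omega_j$. A quantity is called *negligible* if it is $O(\omega^{-n})$ for every $n$ as $j\to\infty$. Fix a real $\theta\in C_c^\infty(\mathbb R)$ equal to $1$ near $[0,T]$, and set
$$w=\theta u,\qquad\psi=\psi_w,\qquad G=Pw=(\theta''+2\theta'\partial_t)u.$$
The function $w$ satisfies (2.1), and $G$ is supported in the two static regions. There we split $u=u^{(+)}+u^{(-)}$ into its $+$ and $-$ modes, and accordingly $G=G^++G^-$. Note that $u^{(-)}=0$ for $t\le0$.

By (5.3) and (4.4), the terms of (5.1) with $\tilde\omega_k\notin[\omega^{9/10},\omega^{11/10}]$ have a negligible sum. The remaining terms are polynomially many and polynomially bounded. Taking Fourier transforms in $t$, we conclude that
$$\|\mathbf 1_{\{\tau\ge-\omega^{9/10}/2\}}G^+\|_X\quad\text{and}\quad\|\mathbf 1_{\{\tau\le\omega^{9/10}/2\}}G^-\|_X\quad\text{are negligible.}\tag{5.4}$$

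Choose $p\in C_c^\infty(-2,2)$ with $0\le p\le1$ and $p=1$ on $[-1,1]$. Put $\rho=\omega^{4/5}$ and $p_n=p(D/(4^n\rho))$.

**Lemma 5.2.** *The norm $\|p_0\psi\|_Y$ is negligible.*

*Proof.* Write $w_n=p_nw$. In this proof $n$ is fixed in each inequality, and $\lesssim$ means inequality up to a constant factor and a negligible error. By (5.2), for even $s$ and $h\in\mathcal H^\infty(X)$,
$$\|w_n\|_s\le C_s\omega^{s+1},\qquad|\langle h,w_n\rangle_X|\le C_s\omega^{-s}\|h\|_s.$$

Take $r=\omega^{11/10}$ in the interpolation inequality $\|w_n\|_2\le r\|w_n\|_1+C_sr^{2-s}\|w_n\|_s$. Since $s$ is arbitrarily large,
$$\|w_n\|_2\lesssim\omega^{11/10}\|w_n\|_1.\tag{5.5}$$
Extension and mollification at scale $1/r$ give a decomposition $w_n=h_1+h_2$ with $\|h_1\|_s\le C_sr^s\|w_n\|_1$ and $\|h_2\|_X\le Cr^{-1}\|w_n\|_1$. Pair it with $w_n$ and take $r=\omega^{9/10}$. We obtain
$$\|w_n\|_X^2\lesssim\omega^{-9/5}\|w_n\|_1^2.\tag{5.6}$$

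By (2.2),
$$\int\mathfrak q[w_n]\,dt=\|\partial_tw_n\|_X^2+\mu\|w_n\|_X^2+\operatorname{Re}\langle w_n,p_nG\rangle_X-\operatorname{Re}\langle A\psi,p_n^2\psi\rangle_Y.$$
The term containing $G$ is negligible by (5.4). In the last term, Lemma 3.1(i) lets us replace $\psi$ by $p_{n+1}\psi$ with negligible error. Lemma 3.1(ii) and the trace inequality then bound that term from above by
$$C\rho^{-2}\|p_{n+1}\psi\|_Y^2\le C\rho^{-2}\|w_{n+1}\|_1\|w_{n+1}\|_2.$$
We also have $\|\partial_tw_n\|_X\le C_n\rho\|w_n\|_X$ and $\|w_n\|_1\le\|w_{n+1}\|_1$. Together with (5.5) and (5.6), this gives
$$\|w_n\|_1^2\lesssim(\rho^2\omega^{-9/5}+\rho^{-2}\omega^{11/10})\|w_{n+1}\|_1^2\lesssim\omega^{-1/5}\|w_{n+1}\|_1^2.$$
Iterating shows that $\|w_0\|_1$ is negligible. The trace inequality gives the assertion. ∎

**Theorem 5.3.** *Let $U$ be a regular path with a one-sided gap, and let $H_{U(0)}$ and $H_{U(T)}$ be strictly positive. Then, for every $n$,*
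$$|\beta_{kj}^\pm|\le C_n(\omega_j+\tilde\omega_k)^{-n}.$$

*Proof.* Let $\Pi$ be a smooth increasing function of $\tau$, equal to $0$ for $\tau\le-\rho/2$ and to $1$ for $\tau\ge\rho/2$. It commutes with $P$. Formula (2.3), applied to $w$ and $\Pi w$, gives
$$2i\operatorname{Im}\langle\Pi G,w\rangle_X=\big\langle\psi,\big(\Pi A(1-\Pi)-(1-\Pi)A\Pi\big)\psi\big\rangle_Y.$$
By Lemma 5.2 we may replace both copies of $\psi$ by $(1-p_0)\psi$. The supports of $\Pi(1-p_0)$ and $(1-\Pi)(1-p_0)$ are at distance at least $2\rho$. Hence the right-hand side is negligible, by Lemma 3.1(i).

On the left, (5.4) lets us replace $\Pi G$ by $G^-$, which is supported in $t>T$. The product $\langle G^-,\theta u^{(+)}\rangle_X$ is negligible. Indeed, each of its terms integrates $e^{-2i\tilde\omega_kt}$ against $\theta\theta'$ or $\theta\theta''$, and only the terms with $\tilde\omega_k\in[\omega^{9/10},\omega^{11/10}]$ matter. What remains is
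$$\operatorname{Im}\langle G^-,\theta u^{(-)}\rangle_X=\int_T^\infty2\theta\theta'\operatorname{Im}\langle\partial_tu^{(-)},u^{(-)}\rangle_\Omega\,dt=\frac12\sum_k|\beta_{kj}^+|^2.$$
Thus $|\beta_{kj}^+|\le C_n\omega_j^{-n}$, uniformly in $k$.

The same argument with $1-\Pi$ applies to $u_j^-$. The reversal $t\mapsto T-t$ preserves the hypotheses and interchanges the two families of modes. It gives $|\beta_{kj}^\pm|\le C_n\tilde\omega_k^{-n}$, uniformly in $j$. ∎

We state the consequence for the charged scalar field. If $A(t)$ commutes with complex conjugation, it holds for the real field as well.

**Corollary 5.4.** *Under the hypotheses of Theorem 5.3:*

(i) *The evolution is implemented by a unitary operator between the initial and final Fock spaces.*

(ii) *In the evolved vacuum, the expected number of quanta and their expected energy are finite.*

(iii) *For $t>T$, the two-point function of the evolved vacuum differs from that of the final vacuum by a function which is smooth up to the boundary.*

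*Proof.* Conservation of $\sigma$ and the mode expansions give
$$(\alpha^\pm)^*\alpha^\pm=1+(\beta^\pm)^*\beta^\pm,\qquad\alpha^\pm(\alpha^\pm)^*=1+\beta^\mp(\beta^\mp)^*.$$
Hence the Bogoliubov transformation is bounded and invertible. By Shale's theorem [23], such a transformation is unitarily implementable exactly when $\beta^\pm$ are Hilbert–Schmidt. This holds by Theorem 5.3 and (4.4).

The expected number and energy are $\sum_{\pm,j,k}|\beta_{kj}^\pm|^2$ and $\sum_{\pm,j,k}\tilde\omega_k|\beta_{kj}^\pm|^2$. Both converge for the same reason.

For (iii), insert (5.1) in $\sum_ju_j^+\otimes\overline{u_j^+}-\sum_k\tilde u_k^+\otimes\overline{\tilde u_k^+}$. Up to sign, the coefficient matrices are $\beta^\pm(\beta^\pm)^*$, $\alpha^+(\beta^+)^*$ and the adjoint of the latter. They decay rapidly in both indices, by (5.3) and Theorem 5.3. The series therefore converges in $C^\infty$, by (4.4). The $-$ modes are treated in the same way. ∎

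## 6. Necessity of the One-Sided Gap

We prove the converse for the matrix boundary conditions used in models of topology change.

Assume that $\partial\Omega$ consists of $n$ isometric copies of a closed manifold $\Sigma$. Assume that near the boundary the metric is a product and $V$ equals a constant $V_0$. Let $U(t)$ be a smooth path of unitary $n\times n$ matrices acting on the label of the copy, constant for $t\le0$ and for $t\ge T$.

**Theorem 6.1.** *In this setting the following are equivalent:*

(i) *The path has a one-sided gap.*

(ii) *The operators $H_{U(t)}$ have a common lower bound.*

(iii) *The problem is well-posed.*

*Proof.* By Section 4, (i) implies (ii) and (iii). Suppose that (i) fails. We use functions supported in the collar and constant along $\Sigma$. We regard them as $\mathbb C^n$-valued functions of $x$, omitting the factor $\operatorname{vol}\Sigma$ from scalar products.

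Some eigenvalues of $U(t)$ approach $-1$ from the forbidden side. So there are times $t_l\to t_*$ with $t_l\ne t_*$, unit vectors $\eta_l$ and numbers $k_l\to+\infty$ such that $(\varphi,\dot\varphi)=(\eta_l,k_l\eta_l)$ satisfies (1.1) at time $t_l$. Let $z_l$ be $e^{-k_lx}\eta_l$ times a fixed cut-off, equal to $1$ near $x=0$ and supported in the first half of the collar. Then
$$\|z_l\|_\Omega^2\sim\frac1{2k_l},\qquad\langle z_l,Hz_l\rangle_\Omega=-\frac{k_l}2+O(1).\tag{6.1}$$
Hence (ii) fails.

Now assume (iii), and translate time so that $t_*=0$. Choose $c$ as in Proposition 2.3 for the single matrix $U(0)$. For small $t$, the boundary condition has the form (2.1) with $A(t)$ smooth and Hermitian and $A_0=A(0)\ge0$. Put $A_1=A'(0)$, and let $Q$ be the orthogonal projection onto $\ker A_0$.

*Case 1: $QA_1Q\ne0$.* After reversing time if necessary, this matrix has negative eigenvalues. Let $-1/\nu$ be the one closest to zero. We construct a formal solution
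$$z\sim\sum_{k\ge0}h_k(t-x)a_k(x),\qquad h_k(r)=\frac{r_+^{\nu+k}}{\Gamma(\nu+k+1)}.$$
The equation $Pz=0$ requires $a_0'=0$ and $2a_k'=a_{k-1}''-V_0a_{k-1}$. This leaves the vectors $\xi_k=a_k(0)$ free. Since $th_{k-1}(t)=(\nu+k)h_k(t)$, the boundary condition requires
$$A_0\xi_0=0,\qquad A_0\xi_{k+1}+\big(1-cA_0+(\nu+k)A_1\big)\xi_k=r_k\quad(k\ge0).$$
Here $r_0=0$, and $r_k$ depends only on $\xi_0,\dots,\xi_{k-1}$.

Take $\xi_0\in\operatorname{ran}Q$ to be an eigenvector of $QA_1Q$ for $-1/\nu$. This solves the $Q$-component of the equation with $k=0$. The $(1-Q)$-component of the $k$-th equation determines $(1-Q)\xi_{k+1}$. For $k\ge1$, its $Q$-component determines $Q\xi_k$, because $1+(\nu+k)QA_1Q$ is invertible by the choice of $\nu$.

Borel's lemma gives a non-smooth function $z=(t-x)_+^\nu a(t,x)$, with $a$ smooth, for which $Pz$ and $\varphi_z+A\psi_z$ are smooth when $t<\epsilon$. Both vanish for $t\le0$. Subtract a smooth function, vanishing for $t\le0$, which removes the boundary error. Then subtract the retarded solution of the remaining source, cut off after $t=\epsilon/2$.

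The result is a non-smooth solution of the homogeneous problem for $t<\epsilon/2$ which vanishes for $t<0$. Formula (2.3) applies to it, since its singular part is a smooth function of $x$ with values in distributions in $t$. Pairing with advanced solutions shows that it is zero. This is a contradiction.

*Case 2: $QA_1Q=0$.* Then $|\langle\xi,A_1\xi\rangle|\le C|\xi||A_0\xi|$. By continuity,
$$\pm A'(t)\le\tfrac18+CA(t)^2\tag{6.2}$$
for small $t$. Passing to a subsequence and reversing time if necessary, assume that $t_l<0$.

For a smooth solution $u(t,x)$ of the homogeneous problem supported in the collar, put
$$\mathcal F=\mathcal E_0+\operatorname{Re}\langle\partial_tu,\partial_xu\rangle_\Omega,\qquad\mathcal F_0=\mathcal F-\langle\psi,A\psi\rangle.$$
For large $\mu$, the quantity $\mathcal F_0$ is equivalent to $\|\partial_tu\|_\Omega^2+\|u\|_{\mathcal H^1}^2$. Identity (4.1) does not use the sign of $A$, and it gives
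$$\mathcal F'=2\mu\operatorname{Re}\langle\partial_tu,u\rangle_\Omega-\langle\psi,A'\psi\rangle-\tfrac12\big(|\dot\varphi|^2+|\partial_t\varphi|^2-V_0|\varphi|^2\big).$$
By (6.2) and $|\dot\varphi|^2\ge\frac12|\psi|^2-c^2|\varphi|^2$, we get $\mathcal F'\le C_1\mathcal F_0-\frac18|\psi|^2$. For large $l$ we have $A\ge-1/(8C_1)$ on $[t_l,0]$, so $\mathcal F'\le C_1\mathcal F$ there. Since $A_0\ge0$ forces $\mathcal F(0)\ge0$, every such solution on $[t_l,0]$ has $\mathcal F(t_l)\ge0$.

By (6.1), however, the Cauchy data $(z_l,0)$ have $\mathcal F(t_l)=\langle z_l,(H+\mu)z_l\rangle_\Omega<0$. It remains to make these data compatible with the boundary condition to all orders.

Interchanging the roles of $t$ and $x$, solve $Pz=0$ near $(t_l,0)$ with boundary data $\psi=(k_l-c)\eta_l$ and $\varphi=-A(t)\psi$. With a cut-off of width $r$, replace $(z_l,0)$ near $x=0$ by the Cauchy data of $z$. The values of $\varphi$ and $\psi$ at time $t_l$ are unchanged. Since $z(t_l,0)=z_l(0)$, the change tends to zero in $\mathcal H^1\times L^2$ as $r\to0$. Thus $\mathcal F(t_l)<0$ still holds for small $r$.

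By finite speed of propagation, the new data have a smooth solution for $t$ near $t_l$, equal to $z$ near the boundary. Cutting it off in time and adding a retarded solution extends it to all later times. For large $l$ it remains supported in the collar up to $t=0$. Its average over $\Sigma$ contradicts $\mathcal F(t_l)\ge0$. ∎

## 7. Examples

We illustrate the results with boundary conditions that change their type, and then with those that change the topology.

**Example 7.1 (Degenerate Robin conditions).** Let $a:Y\to[0,1]$ be smooth and independent of time for $t\le0$ and for $t\ge T$. The condition $a\dot\varphi+(1-a)\varphi=0$ corresponds to multiplication by
$$U=\frac{a+i(1-a)}{a-i(1-a)}.$$
Its spectrum lies in the upper half-circle. Theorem 4.2 therefore applies with no hypothesis on the zero set of $a$.

**Example 7.2 (Creation of a wall).** Cut a compact manifold along a closed two-sided hypersurface in its interior. Let $U$ be $-1$ on boundary functions that are odd under the exchange of the two sides. On even functions let it be $e^{i\vartheta(t,y)}$, with $0\le\vartheta\le\pi$. This is the interpolation of [24] between no wall and a Dirichlet wall.

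For $V>0$ and any smooth profile, Corollary 5.4 gives finite energy production. A divergent energy density on the light cone of the completed wall was reported in [7] for a massless s-wave model in Minkowski space. Corollary 5.4(iii) excludes such a singularity in the present setting.

**Example 7.3 (Cutting and pasting).** Suppose that the metric is a product near the boundary and that $V=m^2>0$. Let $\iota_0,\iota_1$ be involutive isometries of $\partial\Omega$ without fixed points. They define smooth closed Riemannian manifolds $M_j=\Omega/\iota_j$.

For $U=\iota_j^*$, condition (1.1) reads $\iota_j^*\varphi=\varphi$ and $\iota_j^*\dot\varphi=-\dot\varphi$. Thus $C^\infty(M_j)\subset\mathcal D_U$, and essential self-adjointness gives $H_U=-\Delta_{M_j}+m^2$.

Put $\Pi_j=(1-\iota_j^*)/2$. Choose a smooth $\ell:\mathbb R\to[0,1]$ equal to $0$ for $t\le0$ and to $1$ for $t\ge T$, and set
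$$U(t)=\exp\Big(i\pi\big[(1-\ell(t))\Pi_0+\ell(t)\Pi_1\big]\Big).\tag{7.1}$$
This path joins $\iota_0^*$ to $\iota_1^*$, commutes with $\Lambda$, and has spectrum in the upper half-circle. The corresponding $A(t)$ commutes with complex conjugation. Hence Corollary 5.4 applies to both real and charged fields. The ground state on $\mathbb R\times M_1$ is a Hadamard state [11], and therefore so is the evolved vacuum for $t>T$.

When $\Omega$ consists of two intervals, this turns one circle into two. It provides a dynamical interpolation of the kind sought in [19].

**Theorem 7.4.** *Let $M_0$ and $M_1$ be closed, connected, orientable three-manifolds, and let $m,T>0$. There are smooth metrics on $M_0$ and $M_1$, and a compact Riemannian manifold $\Omega$ from which both are obtained by gluing, with the following property. A smooth path of matrix boundary conditions on $\Omega$ changes $M_0$ into $M_1$ in time $T$. Along this path, the Klein–Gordon field of mass $m$ evolves unitarily, and the vacuum of $M_0$ becomes a Hadamard state of finite energy on $M_1$.*

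*Proof.* After stabilisation, the two manifolds have Heegaard splittings of the same genus, which we take to be at least three. Let $\Sigma$ be the splitting surface. Parametrise the boundaries of two handlebodies by $\Sigma$ so that gluing them directly gives $M_0$.

For a diffeomorphism $a$ of $\Sigma$, let $C_a$ be the cylinder $\Sigma\times[0,1]$ with ends parametrised by $y\mapsto(y,0)$ and $y\mapsto(a(y),1)$. Concatenating $C_a$ and $C_b$ gives $C_{ab}$. For some orientation-preserving $f$, inserting $C_f$ between the handlebodies gives $M_1$.

The mapping class group of a closed orientable surface of genus at least three is perfect [22]. Hence $f$ is isotopic to a product $\prod_la_lb_la_l^{-1}b_l^{-1}$. Let $\Omega$ be the disjoint union of the two handlebodies and the cylinders $C_{a_l},C_{b_l},C_{a_l^{-1}},C_{b_l^{-1}}$.

Fix a metric on $\Sigma$. On each piece choose a metric which is a product near the boundary and makes the boundary parametrisations isometries. Chaining the cylinders between the handlebodies in the order $a_l,a_l^{-1},b_l,b_l^{-1}$ gives $M_0$. The order $a_l,b_l,a_l^{-1},b_l^{-1}$ gives $M_1$. These are two pairings of the copies of $\Sigma$ in $\partial\Omega$, so (7.1) is a path of matrices and Example 7.3 applies. ∎

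## Conclusions and Further Work

A one-sided version of the gap condition, which was introduced to obtain semi-bounded quadratic forms, also governs the dynamics of the field. Under that condition a smooth change of boundary conditions produces no ultraviolet divergence in the radiation, even if it changes the topology of space.

The boundary condition is treated here as an external field. The process is not a Lorentzian cobordism, and back-reaction is not included. We have proved necessity only in the setting of Section 6. It would be interesting to treat gluing maps which are not isometries, to obtain the analogous results for Dirac fields, and to prove Marolf's expectation [19] that the created energy tends to zero for slow transitions.
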